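\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem*{remark*}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Sharp form-bounds for the Kolmogorov operator]{On the sharp form-bounds for the Kolmogorov operator in the spaces $L^p$ and $C_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strong Feller semigroup for $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$, with $a$ measurable and uniformly elliptic, whenever the form-bound $\delta$ of $b$ is less than $36$ for $d=3$, or less than $4(\frac{d-2}{d-3})^2$ for $d\geq4$. These constants are sharp in every dimension. The best previous condition was $\delta<4$. We also find the sharp constants for the Harnack inequality and for the weak solvability of the corresponding SDE. The semigroup is independent of the regularization of $(a,b)$ for $\delta$ up to and slightly beyond $4$, and we show that in high dimensions this independence does not extend to the whole range.
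\end{abstract}

\maketitle

\section*{Introduction}

Let $d\geq3$, $j:=\frac d{d-2}$, $\langle f\rangle:=\int_{\mathbb R^d}f\,dx$. Let $a$ be a measurable symmetric matrix on $\mathbb R^d$ such that
\[
\sigma I\leq a(x)\leq\xi I\quad\text{a.e.},\qquad 0<\sigma\leq\xi<\infty. \tag{$H_u$}
\]
Put $|v|_a^2:=v\cdot a\cdot v$ and $b_a^2:=b\cdot a^{-1}\cdot b$. A Borel vector field $b$ is form-bounded, $b\in\mathbf F_\delta(a)$, if for some constant $c_\delta$
\[
\|b_a\varphi\|_2^2\leq\delta\langle|\nabla\varphi|_a^2\rangle+c_\delta\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
\]
We write $\mathbf F_\delta:=\mathbf F_\delta(I)$. The question addressed here is how large $\delta$ can be before the theory of
\[
L:=-\nabla\cdot a\cdot\nabla+b\cdot\nabla
\]
breaks down.

\smallskip

\textbf{1.} Kinzebulatov and Sem\"enov \cite{KiS1}, continuing \cite{KS}, realized $-L$ for $\delta<4$ as a generator in $L^p$,
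\[
p>p_\delta:=\frac{2}{2-\frac{d-2}{d}\sqrt\delta}.
\]
For $a=I$ and $\delta<1\wedge\frac4{(d-2)^2}$ they constructed a Feller semigroup on $C_\infty$, the space of continuous functions vanishing at infinity. They later reached $\delta<4$ both for the Feller semigroup \cite{KiS3} and for the weak solvability of
\[
X_t=x-\int_0^tb(X_s)ds+\sqrt2\,W_t \tag{SDE}
\]
\cite{KiS2}. Kinzebulatov and Vafadar \cite{KiV2} added a divergence-free distributional drift and certain discontinuous diffusion coefficients. At $\delta=4$ a semigroup is known to exist in an Orlicz space \cite{Ki,KiS3}. Large form-bounds have been treated under additional conditions on ${\rm div}\,b$, see \cite{KiV1,MP}.

The Hardy drift $\sqrt\delta\frac{d-2}2|x|^{-2}x$ shows that $4$ is the best constant that does not depend on $d$. We know of no result for general $b\in\mathbf F_\delta$ with $\delta>4$.

\smallskip

\textbf{2.} We will show that in a fixed dimension the thresholds are
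\[
\delta_S:=4\Big(\frac{d-1}{d-2}\Big)^2,\qquad
\delta_H:=4\Big(\frac{d-2}{d-3}\Big)^2,\qquad
\delta_F:=4j^2\wedge\delta_H .
\]
Thus $(\delta_S,\delta_F,\delta_H)=(16,36,\infty)$ for $d=3$, and $4<\delta_S<\delta_F=\delta_H$ for $d\geq4$.

1) If $\delta<\delta_H$, the Harnack inequality and the H\"older estimate hold a priori (Theorem \ref{harnack}). For $d=3$ there is no restriction on $\delta$.

2) If $\delta<\delta_F$, then $-L$ has a realization generating a strong Feller semigroup on $C_\infty$ and a $C_0$ semigroup on $L^p$, $p>p_{\delta\vee4}$ (Theorem \ref{feller}).

3) If $\delta<\delta_S$, then (SDE) has a weak solution for every $x$ (Theorem \ref{sde}).

In 1) and 2) the matrix is only assumed to satisfy $(H_u)$. \emph{Each of the three theorems fails at its threshold, already for $a=I$} (Theorem \ref{sharp}).

\smallskip

\textbf{3.} The semigroup in 2) is a limit along a subsequence of regularizations of $(a,b)$. We will prove that all regularizations converge, and to the same limit, if $\delta<\delta_U$ for some $\delta_U=\delta_U(d,\sigma,\xi)>4$ (Theorem \ref{unique}). This covers the borderline case $\delta=4$.

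It is natural to ask for the same conclusion for all $\delta<\delta_F$. This is false: in high dimensions there is a drift with $\delta<\delta_S$ whose regularizations produce two different strong Feller solutions of (SDE) (Theorem \ref{nonunique}). We do not determine the best value of $\delta_U$ in a fixed dimension. For uniqueness results with small $\delta$, see \cite{LZ} and references therein.

\smallskip

\textbf{4.} The constraint $\delta<4$ arises when one tests $Lu=f$ with $u^{p-1}$, or, as in \cite{KiS1}, the adjoint equation with $g^{q-1}$, $1<q<2/\sqrt\delta$. We test the adjoint equation with $|q|<1\wedge2/\sqrt\delta$, which is possible for every $\delta$. The three thresholds then decide whether the Green function is controlled in $L^1_\loc$ ($4j^2$), whether its flux is controlled in $L^1_\loc$ ($\delta_S$), and whether its flux is controlled on most spheres ($\delta_H$).

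Several ideas are borrowed. The estimates for powers of positive solutions are Moser's. The use of adjoint solutions as Muckenhoupt weights comes from the non-divergence form theory \cite{Ba,FS}. The weighted Sobolev inequality is that of \cite{FKS}. For the gain of one dimension on well-chosen spheres, see \cite{BS}. The non-uniqueness example is modelled on von Neumann's error correction by repeated majority vote \cite{vN}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Positive solutions to $\nabla\cdot(a\cdot\nabla g+bg)=0$}

\begin{definition*}
A pair $(a,b)$, $a\in(H_u)$, $b\in\mathbf F_\delta(a)$, is \emph{regular} if $a$, $b$ are smooth and bounded together with all their derivatives. A \emph{regularization} of $(a,b)$ is a sequence of regular pairs $(a_n,b_n)$, with the same $\sigma,\xi,\delta,c_\delta$, such that $a_n\to a$ and $b_n\to b$ in $L^2_\loc$. We denote the corresponding operators by $L_n$.
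\end{definition*}

The Friedrichs mollifications $a_n=\gamma_n*a$, $b_n=\gamma_n*b$ form a regularization. Indeed, $b_a^2=\sup_v(2b\cdot v-|v|_a^2)$ is convex in $(a,b)$, so $b_n\cdot a_n^{-1}\cdot b_n\leq\gamma_n*b_a^2$. It remains to apply the form-bound to the translates of $\varphi$ and to average against $\gamma_n$.

\emph{In the lemmas of sections 1--3 the pair $(a,b)$ is regular.} Constants $c,C>0$ depend only on $d,\sigma,\xi,\delta,c_\delta$ and on the exponents and fixed radii involved. The change of variables $x\mapsto x_0+rx$ preserves $\sigma,\xi,\delta$ and replaces $c_\delta$ by $r^2c_\delta$. We write $B_r=B_r(0)$, $S_r=\partial B_r$, and
\[
L^*g=-\nabla\cdot(a\cdot\nabla g+bg),\qquad m(g):=\exp\Big(\frac1{|B_1|}\int_{B_1}\log g\Big).
\]

An \emph{adjoint solution} in a ball is a positive solution of $(\mu+L^*)g=0$ with $0\leq\mu\leq1$, or a Green function: $(\mu+L^*)g=\boldsymbol\delta_x$. In the latter case $g\asymp|y-x|^{2-d}$ and $|\nabla g|=O(|y-x|^{1-d})$ near the pole. We call $q$ \emph{admissible} if $|q|<1\wedge\frac2{\sqrt\delta}$.

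\begin{lemma}\label{moser}
Let $\delta<\infty$, let $q$ be admissible, and let $g$ be an adjoint solution in $B_R$, $R>1$. Then
\begin{equation}\label{log}
\int_{B_r(y)}\big(|\nabla\log g|^2+|b|^2\big)\leq Cr^{d-2}\qquad(r\leq1,\ B_{2r}(y)\subset B_R).
\end{equation}
For $1\leq R'<R$ the function $v:=g/m(g)$ satisfies $\|\log v\|_{W^{1,2}(B_{R'})}\leq C$ and
\begin{equation}\label{power}
\int_{B_{R'}}v^q\big(1+|\nabla\log v|^2+|b|^2\big)+\int_{B_{R'}}v^{qj}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\nabla\log g$ and test the equation with $g^{q-1}\eta^2$, $\eta\in C_c^\infty(B_R)$. Since $q<1$, the pole gives no contribution, and $\eta g^{q/2}\in W^{1,2}$. We get
\[
(1-q)\langle g^q\eta^2(a\cdot w+b)\cdot w\rangle=2\langle g^q\eta(a\cdot w+b)\cdot\nabla\eta\rangle+\mu\langle g^q\eta^2\rangle.
\]
Set $X=\|\eta g^{q/2}|w|_a\|_2$, $Y=\|\eta g^{q/2}b_a\|_2$, $Z=\|g^{q/2}(|\eta|+|\nabla\eta|)\|_2$. The last identity and the form-bound give
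\[
(1-q)(X^2-XY)\leq C(X+Y)Z+Z^2,\qquad Y\leq\tfrac12|q|\sqrt\delta\,X+CZ.
\]
Since $|q|\sqrt\delta<2$, it follows that $X+Y\leq CZ$.

For $q=0$ this is \eqref{log}. By Poincar\'e's inequality and Theorem \ref{JN}, on every smaller concentric ball $\log v$ is bounded in $W^{1,2}$ and $v^{\pm q_0}$ is bounded in $L^1$, for some $q_0>0$.

For any admissible $q$, the inequality $X+Y\leq CZ$ and the Sobolev inequality turn a bound on $\int v^q$ into the bound \eqref{power} on a smaller ball. We apply this successively to the exponents $qj^{-N},\dots,qj^{-1},q$, where $|q|j^{-N}\leq q_0$.
\end{proof}

Fix a positive solution $\rho$ of $L^*\rho=0$ in $B_{10}$ with $m(\rho)=1$ (a multiple of a Green function with a distant pole). The field $J:=a\cdot\nabla\rho+b\rho$ is divergence-free.

Let $G$ be the Dirichlet Green function of $L$ in $B_4$. In the rest of this section and in the next one,
\[
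x\in B_1,\qquad g:=G(x,\cdot),\qquad m:=m(g),\qquad v:=g/m,\qquad F:=a\cdot\nabla g+bg.
\]
Thus $-\nabla\cdot F=\boldsymbol\delta_x$.

\begin{lemma}\label{upper}
For every $\delta<\infty$ we have $m\leq C$.
\end{lemma}

\begin{proof}
Put $h=g/\rho$, so that $F=\rho a\cdot\nabla h+hJ$. For $k>0$ the function $\psi=h\wedge k$ is Lipschitz, equals $k$ near $x$ and vanishes on $S_4$. Hence
\[
k=\int_{B_4}F\cdot\nabla\psi=\int_{B_4}\rho|\nabla\psi|_a^2+\frac12\int_{B_4}J\cdot\nabla\psi^2=\int_{B_4}\rho|\nabla\psi|_a^2.
\]
By Lemma \ref{moser} and the one-dimensional Sobolev inequality,
\[
\int_{S_1}\Big(\sup_{2\leq t\leq4}|\log\rho(t\omega)|^2+|\log v(2\omega)|^2\Big)d\omega\leq C.
\]
So on half of $S_1$ both logarithms are bounded by a constant $C_0$. Take $k=e^{-2C_0}m$. For these $\omega$ we have $\psi(2\omega)=k$ and $\psi(4\omega)=0$, and $\rho\geq e^{-C_0}$ on the segment in between. Therefore $k=\int\rho|\nabla\psi|_a^2\geq ck^2$.
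\end{proof}

\begin{lemma}\label{spheres}
Let $\delta<\delta_H$. Then $m\geq c$. Moreover, there are constants $q\in]0,1[$, $\theta>1$ and a function $E\geq1$ with $\int_2^3E(r)dr\leq C$ such that
\begin{equation}\label{sph}
\|g\|_{L^1(S_r)}+\|g^{-1}\|_{L^1(S_r)}+\|F\|_{L^\theta(S_r)}\leq CE(r)^{1/q},\qquad2<r<3.
\end{equation}
\end{lemma}

\begin{proof}
Since $\delta<\delta_H$, there is an admissible $q>\frac{d-3}{d-2}$. Put $s=q\frac{d-1}{d-3}$ if $d\geq4$, and $s=2$ if $d=3$. Then $s>2-q>1$. By \eqref{power}, the function
\[
E(r):=1+\int_{S_r}(v^q+v^{-q})\big(1+|\nabla\log v|^2+|b|^2\big)
\]
satisfies $\int_2^3E\leq C$. The Sobolev inequality on $S_r$, applied to $v^{\pm q/2}$, gives $\|v^{\pm1}\|_{L^s(S_r)}\leq CE(r)^{1/q}$. Next,
\[
|F|\leq Cm\,v^{q/2}(|\nabla\log v|+|b|)\,v^{1-q/2}.
\]
By H\"older's inequality, $\|F\|_{L^\theta(S_r)}\leq CmE(r)^{1/q}$, where $\frac1\theta=\frac12+\frac{2-q}{2s}<1$.

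The flux of $-F$ through $S_r$ equals $1$. Choosing $r$ with $E(r)\leq C$, we obtain $m\geq c$. Together with Lemma \ref{upper}, the above estimates now give \eqref{sph}.
\end{proof}

\section{The Harnack inequality, $\delta<\delta_H$}

\begin{theorem}\label{harnack}
Let $(a,b)$ be regular and $\delta<\delta_H$. Let $Lu=0$ in a neighbourhood of $\bar B_{4r}(x_0)$, $r\leq1$. Then
\begin{equation}\label{osc}
\osc_{B_r(x_0)}u\leq(1-c)\osc_{B_{4r}(x_0)}u,
\end{equation}
and, if $u\geq0$,
\[
\sup_{B_r(x_0)}u\leq C\inf_{B_r(x_0)}u.
\]
The constants depend only on $d,\sigma,\xi,\delta$ and on an upper bound for $r^2c_\delta$.
\end{theorem}

\begin{remark*}
The estimates pass to limits of solutions of regularized equations. For $\delta>4$ they cannot hold for all bounded weak solutions: as observed in \cite{KiS1}, the equation with the Hardy drift then has a solution $|x|^\alpha$ with $\alpha>0$.
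\end{remark*}

\begin{proof}
By scaling, $x_0=0$ and $r=1$. Put $\mathcal A=B_3\setminus\bar B_2$.

1. We claim that there is $\varepsilon>0$ such that every positive solution satisfies
\begin{equation}\label{weak}
|\{u\geq t\}\cap\mathcal A|\leq C\big(u(x)/t\big)^\varepsilon,\qquad x\in B_1,\ t>0.
\end{equation}
We may take $t=1$. Denote the left-hand side by $\kappa$ and assume $\kappa>0$. The function $w=1-e^{-u}$ satisfies $0<w<1$ and $Lw=e^{-u}|\nabla u|_a^2\geq|\nabla w|_a^2$. Hence $D(r):=\int_{S_r}g|\nabla w|_a^2$ satisfies
\[
\int_2^3D(r)dr\leq\int_{B_4}gLw\leq w(x).
\]
Let $\bar w(r)$ be the mean of $w$ over $S_r$, and let $\mathbf n$ be the outer normal. Green's formula and $\int_{S_r}F\cdot\mathbf n=-1$ give
\[
0\leq\int_{B_r}gLw=w(x)-\bar w(r)-\int_{S_r}g\,\mathbf n\cdot a\cdot\nabla w+\int_{S_r}(w-\bar w(r))F\cdot\mathbf n.
\]
By Poincar\'e's inequality on $S_r$,
\[
\int_{S_r}|w-\bar w|^{\theta'}\leq\int_{S_r}|w-\bar w|\leq C\int_{S_r}|\nabla w|\leq C\|g^{-1}\|_{L^1(S_r)}^{1/2}D(r)^{1/2}.
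\]
Using \eqref{sph}, we arrive at
\[
\bar w\leq w(x)+C(E^{1/q}D)^{\frac12}+CE^{1/q}(E^{1/q}D)^{\frac1{2\theta'}}\quad\text{on }]2,3[.
\]
Since $\int_2^3\bar w\geq c\kappa$ and $\bar w\leq1$, we have $\bar w\geq c\kappa/2$ on a set of radii of measure at least $c\kappa/2$. By Chebyshev's inequality, this set contains an $r$ with $E(r)\leq C/\kappa$ and $D(r)\leq Cw(x)/\kappa$. For this $r$ the last display gives $\kappa^N\leq Cw(x)^{1/(2\theta')}$ with some $N=N(q,\theta)$. As $w\leq u$, \eqref{weak} follows.

2. If $u$ is not constant, one of the functions $u-\inf_{B_4}u$, $\sup_{B_4}u-u$ is at least $\frac12\osc_{B_4}u$ on half of $\mathcal A$. Applying \eqref{weak} to this function plus an arbitrarily small constant, we get \eqref{osc}.

3. To prove the Harnack inequality we may assume $u>0$, $\inf_{B_1}u=1$. Let $y_0$ maximize ${\rm dist}(y,\partial\mathcal A)^{d/\varepsilon}u(y)$ over $\mathcal A$, and put $2r_0={\rm dist}(y_0,\partial\mathcal A)$. Then $u\leq2^{d/\varepsilon}u(y_0)$ in $B_{r_0}(y_0)$. Iterating \eqref{osc}, we find that $u\geq u(y_0)/2$ in $B_{cr_0}(y_0)$. By \eqref{weak}, $r_0^d\leq Cu(y_0)^{-\varepsilon}$, so the maximum is at most $C$. Thus $u\leq C$ on $S_{5/2}$, and hence in $B_1$ by the maximum principle.
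\end{proof}

\section{Strong Feller semigroup on $C_\infty$ and $L^p$-theory, $\delta<\delta_F$}

The classes $\mathbf F_\delta(a)$ increase with $\delta$, so from now on we assume $\delta\geq4$. Then $p_\delta\geq\frac d2$, and $p>p_\delta$ means exactly that $p'/j$ is admissible.

\begin{theorem}\label{feller}
Let $a\in(H_u)$, $b\in\mathbf F_\delta(a)$, $4\leq\delta<\delta_F$. Every regularization of $(a,b)$ has a subsequence along which
\[
e^{-t\Lambda}:=s\mbox{-}C_\infty\mbox{-}\lim_ne^{-tL_n}\qquad(\text{locally uniformly in }t\geq0)
\]
exists. Every such limit has the following properties.

{\rm(\textit i)} It is a positivity preserving contraction $C_0$ semigroup on $C_\infty$, and the transition semigroup of a conservative strong Feller diffusion $\{\mathbb P_x\}$. The laws $\mathbb P_x^n$ of the approximating diffusions converge weakly to $\mathbb P_x$.

{\rm(\textit{ii})} It extends to a $C_0$ semigroup on $L^p$ for every $p\in]p_\delta,\infty[$, and
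\[
\|e^{-t\Lambda}\|_{p\to p_1}\leq Ct^{-\frac d2(\frac1p-\frac1{p_1})},\qquad p\leq p_1\leq\infty,\quad0<t\leq1.
\]

{\rm(\textit{iii})} For these $p$, $(1+\Lambda)^{-1}$ extends to a bounded operator from $L^p$ to $C^{0,\gamma}$, for some $\gamma>0$.

{\rm(\textit{iv})} If $u\in D(\Lambda)\subset C_\infty$, then $u\in W^{1,2}_\loc$ and $\Lambda u=Lu$ in the sense of distributions.
\end{theorem}

We need three a priori estimates, all for $4\leq\delta<\delta_F$. Let $X$ be the diffusion generated by $-L$, let $P_t=e^{-tL}$, and let $\tau=\tau(x,r)$ be the exit time from $B_r(x)$.

\begin{lemma}\label{exit}
Let $r\leq1$ and $p_\delta<p\leq\infty$. Then
\begin{gather}
\sup_y\mathbb E_y\int_0^\tau|f(X_t)|dt\leq Cr^{2-\frac dp}\|f\|_p,\qquad\mathbb E_xe^{-\tau/r^2}\leq e^{-c},\label{ex}\\
\mathbb P_x\Big(\sup_{s\leq t}|X_s-x|\geq R\Big)\leq C\exp\Big(\frac t{r^2}-\frac{cR}r\Big),\qquad t,R>0.\label{tail}
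\end{gather}
\end{lemma}

\begin{proof}
By \eqref{power} and Lemma \ref{upper}, $\|G(y,\cdot)\|_{L^{p'}(B_1)}\leq C$ for $y\in B_1$. The Green function of $B_1$ does not exceed $G$, so the first estimate follows by scaling. In particular, $\sup_y\mathbb E_y\tau\leq Cr^2$, and by the Markov property $\mathbb E_x\tau^2\leq2C^2r^4$.

By Jensen's inequality and Lemma \ref{spheres}, $\int_{B_1}G(0,\cdot)\geq|B_1|m\geq c$. After scaling, this gives $\mathbb E_x\tau\geq cr^2$. The Paley--Zygmund inequality now bounds $\mathbb P_x(\tau\geq cr^2/2)$ from below, which proves the second estimate.

To travel a distance $R$, the process must make $\lfloor R/r\rfloor$ successive exits from balls of radius $r$, each centered at the previous exit point. So \eqref{tail} follows from the strong Markov property and Chebyshev's inequality.
\end{proof}

Put $\mathcal Z:=d^{-1/2}\mathbb Z^d$. The balls $B_1(z)$, $z\in\mathcal Z$, cover $\mathbb R^d$ with bounded overlap.

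\begin{lemma}\label{heat}
For $p_\delta<p<\infty$ and $0<t\leq1$,
\begin{equation}\label{hk}
|P_tf(x)|^p\leq Ct^{-\frac d2}\int e^{-c|x-y|/\sqrt t}|f(y)|^pdy.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $M_rf(y)$ be the mean of $f$ over $B_r(y)$. Since $\delta<4j^2$, the exponents $\pm1/j$ are admissible. Hence, by \eqref{power} and scaling,
\[
M_r\rho(y)\,M_r\rho^{-1}(y)\leq C,\qquad y\in B_4,\ r\leq2.
\]
Let $f$ be supported in $B_4$ and $r\leq1$. From $(M_rf)^2\leq M_r(f^2\rho)M_r\rho^{-1}$ we get
\[
\langle\rho(M_rf)^2\rangle\leq2^d\langle f^2\rho\,M_r\rho\,M_{2r}\rho^{-1}\rangle\leq C\|f\|_{L^2(\rho)}^2.
\]
Also, $\|M_rf\|_\infty\leq Cr^{-d}\|f\|_1\leq Cr^{-d}\|f\|_{L^2(\rho)}$. Define $l$ by $1-\frac2l=\frac1{2d}$. By interpolation, $\|M_rf\|_{L^l(\rho)}\leq Cr^{-1/2}\|f\|_{L^2(\rho)}$. For $u\in C_c^\infty(B_4)$,
\[
|u|\leq C|\cdot|^{1-d}*|\nabla u|\leq C\|\nabla u\|_1+C\sum_{k\geq0}2^{-k}M_{2^{-k}}|\nabla u|.
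\]
Therefore $\|u\|_{L^l(\rho)}\leq C\|\nabla u\|_{L^2(\rho)}$.

2. Let $P_t^0$ be the Dirichlet semigroup in $B_4$. We have
\[
\rho L=-\nabla\cdot\rho a\cdot\nabla+J\cdot\nabla,\qquad\nabla\cdot J=0,
\]
and the adjoint in $L^2(\rho)$ is obtained by changing the sign of $J$. So $P_t^0$ and its adjoint are contractions in $L^1(\rho)$, and along both of them $\frac d{dt}\langle\rho u^2\rangle=-2\langle\rho|\nabla u|_a^2\rangle$. By step 1 and H\"older's inequality,
\[
\|u\|_{L^2(\rho)}^{2+1/d}\leq C\|\nabla u\|^2_{L^2(\rho)}\|u\|_{L^1(\rho)}^{1/d}.
\]
Integrating the resulting differential inequality (Nash's argument), we see that both semigroups map $L^1(\rho)$ to $L^2(\rho)$ with norm at most $Ct^{-d}$. Thus $\|P_t^0\|_{L^1(\rho)\to L^\infty}\leq Ct^{-2d}$.

3. Let $f\geq0$ be supported in $B_1$. Choose $s>1$ with $p/s>p_\delta$. Then $\langle f^s\rho\rangle\leq C\|f\|_p^s$ by \eqref{power}. Hence
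\[
P_t^0f(y)\leq(P_t^0f^s(y))^{1/s}\,\mathbb P_y(X_t\in B_1)^{1/s'}\leq Ct^{-2d/s}\,\mathbb P_y(X_t\in B_1)^{1/s'}\|f\|_p.
\]
The right-hand side is at most $C\|f\|_p$ if $t=1$. By \eqref{tail} with $r=\sqrt t$, the same holds if $|y|=2$ and $t\leq1$.

Let $\tau_1<\tau_2<\dots$ be the successive times at which $X$ reaches $S_2$ coming from the complement of $B_4$. By \eqref{ex}, $\mathbb P_x(\tau_k<1)\leq e^{1-c(k-1)}$. Therefore, with $P_1^0f=0$ outside $B_4$,
\[
P_1f(x)=P_1^0f(x)+\sum_k\mathbb E_x\big[P^0_{1-\tau_k}f(X_{\tau_k});\tau_k<1\big]\leq C\|f\|_p.
\]

4. Apply this to $f^s$, with $p/s$ in place of $p$, and use H\"older's inequality and \eqref{tail} once more. For $f$ supported in $B_1(z)$ we obtain $|P_1f(x)|\leq Ce^{-c|x-z|}\|f\|_p$. Summation over $z\in\mathcal Z$ and H\"older's inequality give \eqref{hk} for $t=1$. The general case follows by scaling.
\end{proof}

\begin{lemma}\label{holder}
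Let $u=(1+L)^{-1}f$, $f\in C_\infty$, and $p_\delta<p\leq\infty$. There is $\gamma=\gamma(d,\sigma,\xi,\delta,p)\in]0,1[$ such that $\|u\|_{C^{0,\gamma}}\leq C\|f\|_p$. With the exponent $\gamma$ corresponding to $p=\infty$,
\begin{equation}\label{morrey}
\int_{B_r(x)}|\nabla u|^2\leq Cr^{d-2+2\gamma}\|f\|_\infty^2,\qquad r\leq1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hk} and the $L^\infty$ contractivity, $\|P_t\|_{p\to\infty}\leq C(t\wedge1)^{-d/(2p)}$. Since $p>\frac d2$, we get $\|u\|_\infty\leq C\|f\|_p$. By \eqref{ex}, in $B_r(x)$ the function $u$ differs from a solution of $Lu_0=0$ by at most $Cr^{2-d/p}\|f\|_p$. So \eqref{osc} gives
\[
\osc_{B_{r/8}(x)}u\leq(1-c)\osc_{B_r(x)}u+Cr^{2-\frac dp}\|f\|_p,
\]
where $c$ does not depend on $c_\delta$ once $r^2c_\delta\leq1$. Iteration proves the H\"older estimate.

Now let $\|f\|_\infty=1$. Test $Lu=f-u$ with $(u-u(x))\eta^2$, where $\eta$ is a standard cutoff between $B_r(x)$ and $B_{2r}(x)$. Then
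\[
\|\eta\nabla u\|_2^2\leq Cr^{2\gamma}\big(\|\nabla\eta\|_2^2+\|b\eta\|_2^2\big)+Cr^{d+\gamma}\leq Cr^{d-2+2\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{feller}]
Let $f\in C_c$. By Lemma \ref{holder}, the functions $u_n=(1+L_n)^{-1}f$ are equicontinuous. By \eqref{tail}, they vanish at infinity uniformly in $n$. A diagonal argument gives a subsequence along which $(1+L_n)^{-1}$ converges strongly in $C_\infty$. Again by \eqref{tail}, $\sup_n\|e^{-tL_n}f-f\|_\infty\to0$ as $t\downarrow0$. Hence $\mu(\mu+L_n)^{-1}\to1$ strongly as $\mu\uparrow\infty$, uniformly in $n$. Theorem \ref{trotter} now yields the semigroup $e^{-t\Lambda}$.

By \eqref{tail}, $\mathbb E^n_x|X_t-X_s|^4\leq C|t-s|^2$ for $|t-s|\leq1$. So the laws $\mathbb P^n_x$ are tight on $C([0,\infty[,\mathbb R^d)$, and the finite-dimensional distributions of any limit point are determined by $e^{-t\Lambda}$. Thus $\mathbb P_x^n\to\mathbb P_x$.

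The estimates \eqref{tail}, \eqref{hk} and the H\"older estimate pass to the limit. This gives (\textit{iii}) and, by Young's inequality, the bounds in (\textit{ii}). For $f\in C_c$ the convergence $e^{-t\Lambda}f\to f$ as $t\downarrow0$ is uniform, and it is dominated by $Ce^{-c|x|}$. So it takes place in $L^p$.

The transition kernels are absolutely continuous, and they map $L^p$ to $C_\infty$. With \eqref{tail}, this implies the strong Feller property.

Finally, for $f\in C_\infty$, \eqref{morrey} shows that $u_n\to(1+\Lambda)^{-1}f$ weakly in $W^{1,2}_\loc$. Since $a_n\to a$ and $b_n\to b$ in $L^2_\loc$, (\textit{iv}) follows.
\end{proof}

\section{Weak solutions to the SDE, $\delta<\delta_S$}\label{sde_sect}

A weak solution of (SDE) is required, as usual, to satisfy $\int_0^t|b(X_s)|ds<\infty$ a.s.\ for all $t$.

\begin{theorem}\label{sde}
Let $b\in\mathbf F_\delta$, $\delta<\delta_S$. Let $\{\mathbb P_x\}$ be any diffusion given by Theorem \ref{feller} with $a_n=a=I$. Then, for every $x$, $\mathbb P_x$ is the law of a weak solution of {\rm(SDE)}, and $\mathbb E_x\int_0^\infty e^{-t}|b(X_t)|dt\leq C$.
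\end{theorem}

Here and in section \ref{uniq_sect} we use the following notation. For a regular pair with $\delta<\delta_F$, let $g=(1+L)^{-1}(x,\cdot)$ be the resolvent kernel, and put $m_z=m(g(z+\cdot))$. Lemma \ref{moser} applies to $g/m_z$ on $B_3(z)$. By Jensen's inequality, $m_z\leq|B_1|^{-1}\int_{B_1(z)}g$. So $\langle g\rangle=1$ and \eqref{tail} give
\begin{equation}\label{mz}
\sum_{z\in\mathcal Z}m_z\leq C,\qquad\sum_{z\in\mathcal Z,\ |z-x|>R}m_z\to0\quad(R\to\infty),
\end{equation}
uniformly over regular pairs with given $\sigma,\xi,\delta,c_\delta$.

\begin{proof}
Since $\delta<\delta_S$, there is an admissible $q>\frac{d-2}{d-1}$. Then $2-q+q\varepsilon\leq qj$ for some $\varepsilon\in]0,1[$. Let $h$ be form-bounded with constants $4\delta$, $4c_\delta$, and put $v=g/m_z$. By H\"older's inequality on $B_1(z)$,
\[
\int_{B_1(z)}|h|v\leq\|hv^{q/2}\|_{L^2(B_1(z))}^{1-\varepsilon}\|h\|^\varepsilon_{L^2(B_1(z))}\Big(\int_{B_1(z)}v^{2-q+q\varepsilon}\Big)^{\frac12}.
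\]
The first and the last factors are bounded by \eqref{power}. Hence
\[
\langle g|h|\rangle\leq C\sum_{z\in\mathcal Z}m_z\|h\|^\varepsilon_{L^2(B_1(z))}.
\]
Let $g_n$ correspond to $L_n$. By \eqref{mz},
\[
\sup_n\langle g_n|b|\rangle\leq C,\qquad\lim_k\sup_n\langle g_n|b_k-b|\rangle=0.
\]
The $g_n$ are bounded in $L^{p'}$, $p_\delta<p<\infty$, and converge weakly to the resolvent kernel of $\mathbb P_x$. By weak lower semicontinuity, that kernel satisfies the same two relations.

Put $\Phi(h)_t=X_t-x+\int_0^th(X_s)ds$. Each $\Phi(b_k)$ is a continuous function of the path. The relations above show that $\Phi(b_k)\to\Phi(b)$ locally uniformly in probability, under $\mathbb P_x$ and, uniformly in $n$, under $\mathbb P^n_x$. Therefore the law of $(X,\Phi(b_n))$ under $\mathbb P^n_x$ converges to the law of $(X,\Phi(b))$ under $\mathbb P_x$. Under $\mathbb P_x^n$, $\Phi(b_n)/\sqrt2$ is a Brownian motion whose increments are independent of the past of $X$. This property passes to the limit.
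\end{proof}

\section{The constants $\delta_S$, $\delta_F$, $\delta_H$ are maximal}

\begin{theorem}\label{sharp}
Let $a=a_n=I$.

{\rm(\textit i)} For $d\geq3$ there is $b\in\mathbf F_{\delta_S}$ for which {\rm(SDE)} has no weak solution.

{\rm(\textit{ii})} For $d\geq3$ there are $b\in\mathbf F_{\delta_F}$ and a regularization of $b$ such that no subsequence of $e^{-tL_n}$ converges strongly to a $C_0$ semigroup on $C_\infty$.

{\rm(\textit{iii})} For $d\geq4$ the Harnack inequality of Theorem \ref{harnack} fails at $\delta=\delta_H$.
\end{theorem}

\begin{proof}
We use the standard fact that if $\Phi>0$ and $-\Delta\Phi\geq V\Phi$ on an open set, then $\langle V\varphi^2\rangle\leq\|\nabla\varphi\|_2^2$ for test functions $\varphi$ on that set. Closed sets of zero capacity can be disregarded. Fix a smooth $\chi$ with $0\leq\chi\leq1$, $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty[$.

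1. \emph{Proof of {\rm(\textit i)}.} This is the classical Bessel example. By Hardy's inequality, $b=(d-1)|x|^{-2}x\in\mathbf F_{\delta_S}$. By the occupation times formula, a weak solution spends zero time at the origin. It\^o's formula then shows that $|X|^2/2$ is a squared Bessel process of dimension $1$. Thus $|X|/\sqrt2$ is a reflected Brownian motion \cite[Ch.\,XI]{RY}. It accumulates positive local time at $0$, after which $\int_0^t|X_s|^{-1}ds=\infty$. This is a contradiction.

2. \emph{Proof of {\rm(\textit{ii})} and {\rm(\textit{iii})} for $d\geq4$.} Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$, $r=|y|$, and set
\[
b=\chi(r)\Big((d-2)\frac y{r^2},\,-\frac1{r|\log r|}\Big),\qquad b_n=(1-\chi(nr))b.
\]
For $0<r<1$ the function $\Phi=r^{-\frac{d-3}2}|\log r|^{\frac12}$ solves
\[
-\Delta\Phi=V\Phi,\qquad V=\frac{(d-3)^2}{4r^2}+\frac1{4r^2\log^2r},
\]
and $|b|^2\leq\delta_HV$. Take a cutoff $\eta(r)$ supported in $\{r<1\}$ and equal to $1$ on the support of $b$. Since $\|\nabla(\eta\varphi)\|_2^2=\|\eta\nabla\varphi\|_2^2-\langle\eta\Delta\eta\,\varphi^2\rangle$, we get $b,b_n\in\mathbf F_{\delta_H}$ with a common $c_\delta$.

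Start the diffusion $(Y,Z)$ generated by $-L_n$ at the origin. Until $|Y|$ reaches $\frac14$, we have $|Y|=U+K$. Here $U/\sqrt2$ is a Brownian motion, and $K$ is nondecreasing and grows only when $|Y|\leq\frac1n$. Up to that time, therefore,
\[
\tilde R_t\leq|Y_t|\leq\tilde R_t+\tfrac1n,\qquad\tilde R_t:=U_t-\min_{s\leq t}U_s.
\]
The reflected motion $\tilde R$ has positive local time at $0$ at every $t>0$, and $\int_0\frac{dr}{r|\log r|}=\infty$. By the occupation times formula and Fatou's lemma, the integral of the drift of $Z$ over $[0,t]$ tends to $+\infty$ in probability. So $Z_t\to+\infty$ in probability for every $t>0$. Consequently $e^{-tL_n}f(0)\to0$ for all $f\in C_\infty$ and $t>0$, which proves (\textit{ii}).

Let $u_n$ solve $L_nu_n=0$ in $B_5$ with boundary values $(-1-z)_+$. For the process started at $0$, the exit time from $B_5$ tends to $0$ in probability, and the drift of $Z$ is nonnegative. Hence $u_n(0)\to0$. On the other hand, $b_n=0$ for $r>\frac12$, so $u_n(y,0)\geq c>0$ for $|y|=\frac34$. This proves (\textit{iii}).

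3. \emph{Proof of {\rm(\textit{ii})} for $d=3$.} For $k\geq1$ put $x_k=(2^{-k},0,0)$, $\varepsilon_k=4^{-k}/10$, $r_k=|x-x_k|$, and set
\[
b=3\sum_k\chi\Big(\frac{r_k}{\varepsilon_k}\Big)\frac{x-x_k}{r_k^2},\qquad b_n=3\sum_{k\leq n}\chi\Big(\frac{r_k}{\varepsilon_k}\Big)\frac{x-x_k}{r_k^2+n^{-2}}.
\]
Let $\psi_k=2\sqrt{\varepsilon_k/r_k}-1$ for $r_k<\varepsilon_k$, and $\psi_k=\varepsilon_k/r_k$ otherwise. Then
\[
-\Delta\psi_k=\frac{1+\psi_k}{4r_k^2}\mathbf 1_{\{r_k<\varepsilon_k\}}.
\]
On $\{r_k<\varepsilon_k\}$ we have $r_l\geq2^{-l}/4$ for $l\neq k$, so $\sum_{l\neq k}\psi_l\leq1$ there. Taking $\Phi=\sum_{k\leq n}\psi_k$, we obtain $b_n\in\mathbf F_{36}$ with $c_\delta=0$. The same holds for $b$ by Fatou's lemma, and $b_n\to b$ in $L^2_\loc$.

Put $\rho_n(s)=(s^2+n^{-2})^{-3/2}$ and
\[
w_n(r)=\int_0^r\frac1{s^2\rho_n(s)}\int_0^st^2\rho_n(t)\,dt\,ds.
\]
Then $w_n(r)\to\infty$ for each $r>0$. For $n\geq k$ we have $-L_nw_n(r_k)=1$ on $\{r_k<\varepsilon_k/4\}$. By It\^o's formula, $\mathbb P^n_{x_k}(\tau(x_k,r)\leq t)\leq t/w_n(r)\to0$ for $r<\varepsilon_k/4$. Thus $e^{-tL_n}f(x_k)\to f(x_k)$ for $f\in C_\infty$.

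A Brownian motion started at $0$ meets one of the balls $\{r_k\leq\varepsilon_k\}$ with probability at most $\sum_k\varepsilon_k/|x_k|=\frac1{10}$. So for $f(x)=|x|e^{-|x|}$ and $t>0$ we have $\inf_ne^{-tL_n}f(0)>0$, whereas $f(x_k)\to0$. No subsequence of $e^{-tL_n}f$ has a continuous limit.
\end{proof}

\section{Dependence of $e^{-t\Lambda}$ on the regularization}

\subsection{Uniqueness for $\delta<\delta_U$}\label{uniq_sect}

Let $\gamma=\gamma(d,\sigma,\xi)$ be the exponent of Lemma \ref{holder} for $\delta=\delta_S$, $p=\infty$. Put
\[
k:=1+\frac\gamma{d-2},\qquad\delta_U:=4k^2\in\;]4,\delta_S[.
\]

\begin{theorem}\label{unique}
Let $a\in(H_u)$, $b\in\mathbf F_\delta(a)$, $\delta<\delta_U$. Then, for every regularization, the whole sequence $e^{-tL_n}$ converges, and the limit depends only on $(a,b)$.
\end{theorem}

\begin{proof}
By Theorem \ref{feller}, it suffices to compare two convergent regularizations $L_n$, $L_n'$. Let $f\in C_c^\infty$, $u_n=(1+L_n)^{-1}f\to u$ and $u_n'=(1+L_n')^{-1}f$.

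Test $L_nu_n=f-u_n$ with $(u_n-u)\eta^2$, $\eta\in C_c^\infty$. Since $u_n\to u$ uniformly and $b_n\cdot\nabla u_n$ is bounded in $L^1_\loc$, we get $\langle\eta^2\nabla u_n\cdot a_n\cdot\nabla(u_n-u)\rangle\to0$. Also, $a_n\cdot\nabla u\to a\cdot\nabla u$ strongly and $\nabla u_n\to\nabla u$ weakly in $L^2_\loc$. It follows that $\nabla u_n\to\nabla u$ strongly in $L^2_\loc$.

Fix $x$, and let $g$, $m_z$ correspond to $L_n'$ as in section \ref{sde_sect}. From $(1+L_n')(u_n-u_n')=(L_n'-L_n)u_n$ we obtain
\[
|u_n(x)-u_n'(x)|\leq\int g\,d\nu_n,\qquad d\nu_n:=\big(|\nabla\log g|\,|a_n-a_n'|+|b_n-b_n'|\big)|\nabla u_n|\,dy.
\]
By \eqref{log} and the convergence just proved, $\nu_n(B_1(z))\to0$ for each $z$. By \eqref{log} and \eqref{morrey},
\[
\nu_n(B_r(y))\leq Cr^{d-2+\gamma},\qquad r\leq1.
\]
Since $\delta<4k^2$, there is an admissible $q$ with $s:=qk>1$. Apply Theorem \ref{adams} to the restriction of $\nu_n$ to $B_1(z)$ and to $(g/m_z)^{q/2}$ multiplied by a cutoff. In view of \eqref{power}, $\int_{B_1(z)}(g/m_z)^sd\nu_n\leq C$. Hence
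\[
|u_n(x)-u_n'(x)|\leq C\sum_{z\in\mathcal Z}m_z\,\nu_n(B_1(z))^{1/s'},
\]
which tends to $0$ by \eqref{mz}. So the two limits have the same resolvent.
\end{proof}

\subsection{Non-uniqueness}

\begin{theorem}\label{nonunique}
Let $\vartheta>0$, $a=a_n=I$. For all sufficiently large $d$ there is $b\in\mathbf F_\delta$ with
\[
\delta<\delta_S\wedge\Big(4+\frac\vartheta d\Big)
\]
that has two regularizations converging to different Feller semigroups. Both semigroups give weak solutions of {\rm(SDE)}.
\end{theorem}

The process will come arbitrarily close to a plane. At each scale its position along the plane stores a digit $-1$, $0$ or $1$, which the drift updates by adding the digit of the next finer scale. This corrects errors, so that a sign imposed at an arbitrarily fine scale survives up to scale $1$.

\smallskip

\textbf{1.} Fix $\alpha=\frac12\wedge\frac\vartheta9$, $\varkappa=\frac1{20}$, and $0<\lambda<\frac1{10}$ with $9(2\lambda)^\alpha\leq\varkappa^2$. Let $D(z,s)$ denote the closed disc in $\mathbb R^2$, and put $\ee=(1,0)$, $\mathcal I=\{-1,0,1\}$. Write $[i]$ for the point of $\mathcal I$ nearest to the integer $i$.

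There is a smooth vector field $V$, supported in $D(0,3)$, whose flow has the following properties for all $i,\omega\in\mathcal I$:

(a) $V(z)=i\ee-z$ on $D(i\ee,\lambda/4)$;

(b) almost every point of $D(0,2)$ is attracted to one of the three sinks $i\ee$;

(c) the disc $D_{i,\omega}:=D(i\ee+\lambda\omega\ee,\lambda/4)$ is attracted to $[i+\omega]\ee$.

To construct it, take a smooth function $\phi$, $|\phi|\leq1$, with zeros exactly $0,\pm\frac12,\pm1$, such that $\phi(s)=i-s$ for $|s-i|\leq\frac14$. The field $(\phi(z_1),-z_2)$ points inward on $\partial D(0,2)$. After a cutoff outside $D(0,2)$ it satisfies (a) and (b). The nine discs $D_{i,\omega}$ are disjoint. So there is a diffeomorphism, equal to the identity outside $D(0,2)$ and on the discs $D_{i,0}$, that shrinks each of the other six discs and moves it into the required basin. Let $V$ be the pull-back of the field.

Fix also smooth fields $V^\pm$, supported in $D(0,3)$, with $V^\pm(z)=\pm\ee-z$ on $D(0,2)$.

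Let $\mathcal C_l=\{\sum_{k<l}i_k\lambda^k\ee\mid i_k\in\mathcal I\}$, with $\mathcal C_0=\{0\}$. The discs $D(\zeta,3\lambda^l)$, $\zeta\in\mathcal C_l$, are disjoint, and for $l\geq1$ each of them lies in a disc of the previous generation. For $M>0$ define
\[
\beta(r,z)=M\sum_{l\geq0}\lambda^{-l}\mathbf 1_{[\lambda^l,2\lambda^l]}(r)\sum_{\zeta\in\mathcal C_l}V\big(\lambda^{-l}(z-\zeta)\big).
\]
Define $\beta_n^\pm$ by deleting the terms $l>n$ and replacing $V$ by $V^\pm$ in the term $l=n$. All these fields are bounded by $CM/r$, with $C$ independent of $n$.

Let $R$ be the Bessel process with generator $\partial_r^2+\frac{1-\alpha}r\partial_r$, instantaneously reflected at $0$. Its scale function is $r^\alpha$. Let $U=\varepsilon\sqrt2\,W$, where $W$ is an independent planar Brownian motion. A \emph{run of depth $n$} is the solution of
\[
dZ=\beta_n^+(R,Z)dt+dU,\qquad R_0=2,\quad|Z_0|\leq\lambda/4,
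\]
stopped at the first time $T$ when $R=1/\lambda$. Its \emph{outcome} is $\omega=i$ if $Z_T\in D(i\ee,\frac14)$, $i\in\mathcal I$, and $\omega=*$ otherwise.

\begin{lemma}\label{run}
There are $\varepsilon$, $M$ such that, for all $n$ and $Z_0$,
\begin{equation}\label{ind}
\mathbb P(\omega=*)\leq\varkappa^2,\qquad\mathbb P(\omega\notin\{0,1\})\leq5\varkappa^2,\qquad\mathbb P(\omega\neq1)\leq\varkappa.
\end{equation}
The same holds for $\beta_n^-$, with $-1$ in place of $1$.
\end{lemma}

\begin{proof}
The two signs are treated in the same way.

1. Divide $[0,T]$ into alternating upper and lower phases, beginning with an upper one. An upper phase ends when $R$ hits $2\lambda$ or $1/\lambda$. A lower phase ends when $R$ returns to $1$. Only the term $l=0$ acts in upper phases, and only the terms $l\geq1$ act in lower phases.

Let $N$ be the number of lower phases. An upper phase ends at $1/\lambda$ with probability at most $(2\lambda)^\alpha$, so $\mathbb P(N<3)\leq\varkappa^2/3$. Since $T<\infty$ a.s., we can fix $\varepsilon$ so small that
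\[
\Omega_0:=\Big\{\sup_{s,t\leq T}|U_t-U_s|\leq\lambda^2/10\Big\}
\]
has probability at least $1-\varkappa^2/3$.

In an upper phase, with time counted from its beginning, put $A_t=\int_0^t\mathbf 1_{[1,2]}(R_s)ds$. Almost surely, $A_t>0$ for all $t>0$. Variation of constants and integration by parts show that, on $\Omega_0$,
\begin{equation}\label{lin}
dY=-MY\,dA+dU\text{ on }[s,t]\quad\Longrightarrow\quad|Y_t-e^{-M(A_t-A_s)}Y_s|\leq\lambda^2/10.
\end{equation}
For $n=0$ this applies to $Y=Z-\ee$ on all of $[0,T]$, and gives $\mathbb P(\omega\neq1)\leq\varkappa^2$ for large $M$. From now on $n\geq1$.

2. Call an upper phase \emph{faulty} if it starts in $D(0,2)$ and does not end within $\lambda^2/4$ of a sink attracting its starting point. We claim that, for large $M$,
\[
\mathbb P(\Omega_0\cap\{\text{some upper phase is faulty}\})\leq\varkappa^2/3
\]
uniformly in $n$ and $Z_0$. The number $N$ is finite and depends only on $R$. So it suffices to show that, for each fixed phase, the corresponding probability tends to $0$ uniformly as $M\to\infty$.

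By (a) and (b), there are compact sets $K$, $D(0,\lambda/4)\subset K\subset D(0,2)$, contained in the union of the three basins, with $|D(0,2)\setminus K|$ arbitrarily small. The first upper phase starts in $K$. Any later one is immediately preceded by a time interval on which $2\lambda<R<1$, and on which the drift vanishes. The length $t_*>0$ of this interval depends only on $R$. Given $R$, the starting point therefore has a density bounded by $(4\pi\varepsilon^2t_*)^{-1}$. So the probability that the phase starts in $D(0,2)\setminus K$ can be made arbitrarily small, uniformly in $n$, $M$ and $Z_0$.

Choose $S$ so that the flow of $V$ at time $S$ takes each point of $K$ to within $\lambda^2/20$ of its sink. Let $t_M$ be the first time when $MA_t=S$. Then $t_M\to0$ a.s.\ as $M\to\infty$. By Gronwall's inequality, $Z_{t_M}$ differs from the image of the starting point under this flow by at most
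\[
e^{S\|\nabla V\|_\infty}\sup_{t\leq t_M}|U_t-U_0|,
\]
which tends to $0$. So, outside an event that depends only on $(R,U)$ and has probability tending to $0$, a phase started in $K$ comes within $\lambda^2/10$ of the correct sink before it ends. By (a) and \eqref{lin}, on $\Omega_0$ it then stays within $\lambda^2/5$ of this sink. This proves the claim, and we fix $M$.

3. Assume \eqref{ind} for depth $n-1$. Suppose that the $k$-th lower phase starts within $\lambda^2/4$ of $i\ee$. Consider the auxiliary process with the same starting point and the same $(R,U)$, whose drift consists of the terms $l\geq1$ supported in $D(i\ee,3\lambda)$. Under the scaling
\[
(t,r,z)\mapsto\big(\lambda^{-2}t,\ \lambda^{-1}r,\ \lambda^{-1}(z-i\ee)\big)
\]
it becomes a run of depth $n-1$. Let $\omega_k$ be its outcome. If the phase starts elsewhere, put $\omega_k=1$.

In a lower phase the drift vanishes for $3\lambda\leq|z-i\ee|\leq4\lambda$, and on $\Omega_0$ the noise cannot carry $Z$ across this annulus. So on $\Omega_0$ the process $Z$ stays in $D(i\ee,4\lambda)\subset D(0,2)$ and coincides with the auxiliary process. In particular, it ends the phase in $D_{i,\omega_k}$ if $\omega_k\neq*$.

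Given the past at the beginning of the $k$-th lower phase, $\omega_k$ satisfies \eqref{ind}. The level at which an upper phase ends is independent of the past at its beginning. By successive conditioning, $\omega_k$ satisfies \eqref{ind} also given $N$ and $\omega_1,\dots,\omega_{k-1}$, for $k\leq N$.

4. Outside an event of probability at most $\varkappa^2$, $\Omega_0$ occurs, $N\geq3$, and no phase is faulty. In that case, by induction on $k$, the upper phases end within $\lambda^2/4$ of sinks $i_0\ee,\dots,i_N\ee$. By (c),
\[
i_k=[i_{k-1}+\omega_k]\quad\text{whenever }\omega_k\neq*,
\]
and $\omega=i_N$. This gives the first bound in \eqref{ind}.

With probability at least $1-3\varkappa^2$ given $N\geq3$, at least two of $\omega_{N-2},\omega_{N-1},\omega_N$ equal $1$. If in addition $\omega_N\neq*$, then $i_N\geq0$. If in addition all three belong to $\{0,1\}$, then $i_N=1$. Therefore
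\begin{align*}
\mathbb P(\omega\notin\{0,1\})&\leq\varkappa^2+3\varkappa^2+\varkappa^2=5\varkappa^2,\\
\mathbb P(\omega\neq1)&\leq\varkappa^2+3\varkappa^2+15\varkappa^2\leq\varkappa.\qedhere
\end{align*}
\end{proof}

\textbf{2.} It remains to place this construction in $\mathbb R^d$.

\begin{proof}[Proof of Theorem \ref{nonunique}]
Write $x=(y,z)\in\mathbb R^{d-2}\times\mathbb R^2$ and set
\[
b(y,z)=\Big((d-4+\alpha)\frac y{|y|^2},\ -\varepsilon^{-1}\beta(|y|,\varepsilon z)\Big).
\]
Define $b_n^\pm$ in the same way from $\beta_n^\pm$. The second components are bounded by $K_0/|y|$, with $K_0$ independent of $n$ and $d$. By Hardy's inequality in $\mathbb R^{d-2}$, all these fields belong to $\mathbf F_\delta$ with $c_\delta=0$ and
\[
\delta=4\frac{(d-4+\alpha)^2+K_0^2}{(d-4)^2}=4+\frac{8\alpha}d+O(d^{-2}).
\]
Since $\delta_S=4+\frac8d+O(d^{-2})$, $\delta$ is as required for large $d$. By dominated convergence, $b_n^\pm\to b$ in $L^2_\loc$.

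Fix $x=(y,0)$ with $|y|=2$. Theorems \ref{feller} and \ref{sde}, applied to the mollifications of $b_n^\pm$, give the law $\mathbb Q_n^\pm$ of a weak solution with drift $b_n^\pm$ started at $x$. As in the proof of Theorem \ref{sharp}(\textit i), $|y_t|^2/2$ solves the squared Bessel equation, now of dimension $2-\alpha$. This equation has a pathwise unique solution, and it is driven by a Brownian motion independent of the one driving $z_t$. Thus $(|y_t|,\varepsilon z_t)$ has the law of $(R,Z)$. By Lemma \ref{run},
\[
\mathbb Q_n^\pm\big(\varepsilon z_T\in D(\pm\ee,\tfrac14)\big)\geq\tfrac{19}{20}.
\]

Choose mollifications $\tilde b_n^\pm$ of $b_n^\pm$ so that $\tilde b_n^\pm\to b$ in $L^2_\loc$ and the corresponding laws from $x$ are within Prokhorov distance $\frac1n$ of $\mathbb Q_n^\pm$. These are two regularizations of $b$. Along a subsequence they converge to Feller diffusions $\{\mathbb P^\pm\}$, which solve (SDE) by Theorem \ref{sde}, and $\mathbb Q_n^\pm\to\mathbb P_x^\pm$.

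Under $\mathbb P_x^\pm$ the process $|y_t|$ has the law of $R$, so it exceeds $1/\lambda$ immediately after reaching this level. Hence $z_T$ is an almost surely continuous function of the path, and
\[
\mathbb P_x^\pm\big(\varepsilon z_T\in D(\pm\ee,\tfrac14)\big)\geq\tfrac{19}{20}.
\]
The two discs are disjoint, so $\mathbb P_x^+\neq\mathbb P_x^-$.
\end{proof}

\appendix

\section{The theorems of John--Nirenberg, Trotter and Adams}

\begin{theorem}[{\cite[Theorem 7.21]{GT}}]\label{JN}
Let $B$ be a ball, $u\in W^{1,1}(B)$, and let $u_B$ be the mean of $u$. Suppose that $\int_{B\cap B_r(y)}|\nabla u|\leq Kr^{d-1}$ for all $y$, $r$. Then $\int_B\exp(c_d|u-u_B|/K)\leq C_d|B|$.
\end{theorem}

\begin{theorem}[{\cite[Ch.\,IX, sect.\,2]{Ka}}]\label{trotter}
Let $e^{-tL_n}$ be contraction $C_0$ semigroups on a Banach space. Suppose that $(1+L_n)^{-1}$ converges strongly, and that $\mu(\mu+L_n)^{-1}\to1$ strongly as $\mu\uparrow\infty$, uniformly in $n$. Then $e^{-tL_n}$ converges strongly, locally uniformly in $t\geq0$, to a $C_0$ semigroup.
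\end{theorem}

\begin{theorem}[{\cite{Ad}}]\label{adams}
Let $\gamma>0$, and let $\nu$ be a measure on $\mathbb R^d$ with $\nu(B_r(y))\leq Kr^{d-2+\gamma}$ for all $y$, $r$. Then
\[
\|\varphi\|_{L^{2k}(\nu)}\leq C(d,\gamma,K)\|\nabla\varphi\|_2,\qquad\varphi\in C_c^\infty,\quad k=1+\frac\gamma{d-2}.
\]
\end{theorem}

\end{document}
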